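# The Final Black Hole Mass in Critical Collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

Near the threshold of scalar field collapse the first apparent horizon becomes arbitrarily small, but a finite amount of radiation remains outside it. Pürrer asked whether this exterior mass falls in later and produces a gap in the final mass. We prove two bounds on late accretion for the full spherically symmetric Einstein–scalar field system.

Suppose the data on an outgoing cone are arbitrary inside a region of size $\ell$ and satisfy $r|\partial_r^2(r\phi)|\le 1/50$ outside it. Then the final Bondi mass is at most a universal multiple of $\ell$, however large the exterior mass is. A bound of order $\ell$ also holds, as $\ell\to0$, for an exterior of any strength that disperses by itself.

Consequently there is no mass gap at a threshold whose Cauchy horizon carries weak data near its vertex and has a dispersing continuation. For Choptuik's solution these hypotheses are supported by published numerical work. They are not proved here.

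## 1 Introduction

A spherical pulse of massless scalar field disperses if it is weak and forms a black hole if it is strong. Choptuik [3] found that, in a family of data with parameter $p$ and threshold $p^*$, the black hole mass scales as $(p-p^*)^\gamma$ with $\gamma\approx0.37$. The usual explanation [4] concerns a small self-similar region around the center. It therefore applies to the mass of the first apparent horizon.

Pürrer [1], and Pürrer, Husa and Aichelburg [2], followed near-critical solutions to null infinity. They saw the Bondi mass level off at about $10^{-4}$ of its initial value, while the mass in the self-similar region kept decreasing. They attributed the difference, $m_{\rm EXT}$, to backscattering. If it were absorbed later, no fine-tuning could make the final black hole arbitrarily small. The thesis [1] leaves this open.

Later simulations found no sign of a gap in the range they could resolve [5]; see also [6] for charged fields. A simulation cannot decide the limit $p\to p^*$, in which the black hole and the exterior radiation have infinitely separated scales.

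On the analytic side, Luk, Oh and Yang proved global existence for pointwise small data of arbitrarily large mass [7]. They also constructed special solutions with approximately prescribed initial and final Bondi masses [8]. Neither result allows an unknown strong-field region at the center. Rigorous work on discretely self-similar singularities [9, 10] does not go beyond the Cauchy horizon, which is where the fate of $m_{\rm EXT}$ is decided.

We prove that the exterior mass is not captured, under the conditions stated in the abstract. The mechanism is the familiar one that a small black hole is a poor absorber of long waves. It underlies the accretion estimate of Zel'dovich and Novikov [11] and perturbative calculations such as [12]. Our contribution is a nonlinear proof that needs no information about the strong-field region, which we call the *seed*. The variables and the method of characteristics are Christodoulou's [13, 14]. The main new tool is an exact balance law for a mass function that includes the energy of the scalar Coulomb field.

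### 1.1 Organization of this Paper

Section 2 fixes the geometric setup and section 3 derives the balance law. Sections 4 and 5 treat weak and strong exteriors. Section 6 applies the results to critical collapse, and section 7 discusses their scope.

### 1.2 Conventions

We set $G=c=1$ and multiply the scalar field of [1] by $\sqrt{4\pi}$, so that $R_{ab}=2\partial_a\phi\,\partial_b\phi$. We write $A\lesssim B$ for $A\le cB$. The constant $c$ is absolute in section 4. In section 5 it may depend on the reference solution.

## 2 Geometric Setup

### 2.1 Bondi Coordinates

We write the metric as
$$ds^2=-g\bar g\,du^2-2g\,du\,dr+r^2d\Omega^2 .$$
The Misner–Sharp mass $m$ is given by $\mu:=2m/r=1-\bar g/g$. On the outgoing cones we use
$$h=\partial_r(r\phi),\qquad \theta=r\partial_r\phi=h-\phi,\qquad Q=r\theta,\qquad y=\partial_rh .$$

A *regular solution* is a maximal smooth solution on $0\le u<u_+$, $0\le r<\infty$, with a regular center, $0\le\mu<1$, and $y=O(r^{-2})$ on the initial cone. The Bondi mass $M(u)=\lim_{r\to\infty}m$ is nonincreasing, and its limit as $u\to u_+$ is the *final mass* $M_f$. Null infinity is *complete* if $u_+=\infty$ in Bondi time, the gauge in which $g\to1$ as $r\to\infty$.

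We use one result of Dafermos [15]. If the maximal development contains a trapped or marginally trapped sphere of radius $r_1$, then null infinity is complete and
$$r_1\le 2M_f. \tag{2.1}$$

### 2.2 Double-Null Coordinates

Label each ingoing null ray by the radius $v$ at which it meets the initial cone. In the coordinates $(u,v)$ put
$$\lambda=\partial_vr>0,\qquad \nu=\partial_ur=-\bar g/2,\qquad L=\lambda^{-1}\partial_v,\qquad N=\nu^{-1}\partial_u .$$
Thus $L$ and $N$ are the derivatives with respect to $r$ along outgoing and ingoing rays. We also set
$$\zeta=rN\phi,\qquad n=-\log(1-\mu),\qquad P=\frac{\mu}{1-\mu}=e^n-1 .$$

## 3 The Continuum Problem

### 3.1 Field Equations

The Einstein and wave equations read (see e.g. [7])
$$Lm=\tfrac12(1-\mu)\theta^2,\quad Nm=\tfrac12(1-\mu)\zeta^2,\quad N\lambda=\frac{P\lambda}{r},\quad L\nu=\frac{P\nu}{r},\quad Nh=-\frac{P\theta}{r}. \tag{3.1}$$
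In particular $\lambda\le1$ and $r\le v$. They also give
$$rLn=\theta^2-P,\qquad rNn=\zeta^2-P,\qquad rL\theta=ry-\theta,\qquad rN\theta=rNh-\zeta . \tag{3.2}$$
It follows that $\lambda/(1-\mu)$ is nonincreasing in $u$, and that $|\nu|/(1-\mu)$ is nondecreasing in $v$. Applying the commutator $[N,L]=(P/r)(N-L)$ to $h$ gives
$$N(\lambda^2y)=-\frac{\lambda^2\,\theta(\theta^2-3\mu)}{(1-\mu)r^2}. \tag{3.3}$$

### 3.2 A Mass Function with Coulomb Energy

Define
$$\Gamma=\frac r2\,\chi,\qquad \chi=\theta^2+n .$$
Then $m\le\Gamma$ and $Q^2\le2r\Gamma$. For weak fields $\Gamma\approx m+Q^2/2r$, which is the mass inside a sphere plus the energy of a Coulomb field of charge $Q$ outside it.

From (3.2),
$$L\Gamma=Q\,Lh-\tfrac12(P-n),\qquad N\Gamma=Q\,Nh-\tfrac12(P-n)+\tfrac12(\zeta-\theta)^2 .$$
Together with the corresponding formulas for $Q$, these are the identities of one-forms
$$d\Gamma=Q\,dh-\tfrac12(P-n)\,dr-\tfrac12(\zeta-\theta)^2|\nu|\,du, \tag{3.4}$$
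$$dQ=r\,dh+(\zeta-\theta)|\nu|\,du . \tag{3.5}$$
Since $P\ge n$, we have $d\Gamma\le Q\,dh$ along every future causal curve on which $r$ does not decrease. On an outgoing cone this implies
$$L\sqrt\Gamma\le\sqrt{r/2}\;|y| . \tag{3.6}$$

At fixed $\chi$ we have $n|\theta|\le2\chi^{3/2}/(3\sqrt3)$. Also $\mu\le n$, $P\le ne^n$ and $e^{1/4}<1.29$. Hence, for $\chi\le1/4$,
$$P\le1.3\,\chi,\qquad P|\theta|\le\tfrac12\chi^{3/2},\qquad |N(\lambda^2y)|\le\tfrac32\lambda^2\chi^{3/2}r^{-2}. \tag{3.7}$$

### 3.3 Ingoing Rays

**Lemma 1.** *Suppose $\Gamma\le E$ at radius $r_1$ on an ingoing ray. Then for $10E\le r\le r_1$ on that ray,*
$$\Gamma\le\tfrac54E,\qquad \lambda\ge0.72\,\lambda(r_1),\qquad |y|\le2|y(r_1)|+4.8\,E^{3/2}r^{-5/2}.$$

*Proof.* As long as $\chi\le2/5$,
$$-N\Gamma\le\tfrac12(P-n)+P\theta^2\le e^\chi\left(\tfrac14n^2+n\theta^2\right)\le\tfrac13e^\chi\chi^2\le\frac{2\Gamma^2}{r^2}.$$
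Comparison with the solution $E/(1-2E/r)$ gives $\Gamma\le5E/4$. Thus $\chi\le5E/(2r)\le1/4$, and by continuity the estimate holds on the whole range.

By (3.7), $\int_r^{r_1}P\,ds/s\le0.325$, which gives the bound on $\lambda$. Also by (3.7), $\lambda^2y$ changes by at most $2.4\,\lambda(r_1)^2E^{3/2}r^{-5/2}$. The bound on $y$ follows since $0.72^{-2}<2$. ∎

By (3.6), $\Gamma$ is bounded on the initial cone of a regular solution. Lemma 1, applied from that cone, then gives
$$|y|\le K_0\,r^{-2}\quad\text{for large } r,\ \text{uniformly in } u. \tag{3.8}$$
The constants depend only on the initial bounds for $\Gamma$ and $r^2|y|$.

We will also use the following fact. If $\lambda\ge\lambda_0$ on an outgoing cone between radius $s$ and a point $(v,r)$ further out, then
$$\frac{s}{v(s)}\le\frac{r}{\lambda_0v}. \tag{3.9}$$
For $r\ge\lambda_0v$ this follows from $s\le v(s)$. Otherwise $v(s)\ge v-(r-s)/\lambda_0\ge sv/r$.

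### 3.4 The Scalar Charge of the Seed

The wave equation says that the one-form
$$\omega=r^2(\partial_v\phi\,dv-\partial_u\phi\,du)=Q\,(\lambda\,dv+|\nu|\,du)+r(\zeta-\theta)|\nu|\,du \tag{3.10}$$
is closed. The next lemma shows that a small region cannot sustain a scalar charge for long, whatever it contains.

**Lemma 2.** *Let $\mathcal C$ be a future timelike curve from $q$ to $q'$ on which $r$ is nondecreasing, $r\le\rho$ and $m\le m_0$. Put $T=\int_{\mathcal C}\lambda\,dv/(1-\mu)$. Then*
$$\Big|\int_{\mathcal C}\omega\Big|\le2\rho\sqrt{2m_0T}.$$

*Proof.* Deform $\mathcal C$ into the ingoing ray from $q$ followed by the outgoing ray to $q'$. If these reach the center before they meet, join them along the center, where $\omega=0$.

On the ingoing part, the Cauchy–Schwarz inequality gives
$$\Big|\int\omega\Big|^2\le\rho^2\int(1-\mu)\zeta^2|\nu|\,du\,\int\frac{|\nu|\,du}{1-\mu}.$$
The first integral is at most $2m_0$, by (3.1) and $m\ge0$. The second is at most the same integral over $\mathcal C$, because its integrand is nondecreasing in $v$. That in turn is at most $T$, because $|\nu|\,du\le\lambda\,dv$ on $\mathcal C$.

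The outgoing part is treated in the same way, using that $\lambda/(1-\mu)$ is nonincreasing in $u$. ∎

## 4 Accretion from a Weak Exterior

**Theorem 1.** *There is an absolute constant $C$ with the following property. Suppose that on some cone of a regular solution with complete null infinity,*
$$r\,|\partial_r^2(r\phi)|\le\frac1{50}\qquad\text{for all } r\ge R .$$
*Then $M_f\le C\ell$, where $\ell=\max\{R,\Gamma(R)\}$.*

Nothing is assumed for $r<R$, and the Bondi mass of the cone may exceed $\ell$ by any factor. The order $\ell$ is optimal, because by the criterion of [14] the seed alone can produce a trapped sphere of that size.

We enclose the seed in a timelike tube and bound $\Gamma$ on it. A first estimate shows that $\Gamma$ grows more slowly than advanced time. Once the scales have separated, Lemma 2 shows that the growth stops.

### 4.1 Tubes and Zones

Take the given cone as the initial cone, and choose units in which $\ell=1/300$. Let $v_0\ge1$ be an absolute constant, to be fixed in section 4.4. Define
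$$z(v)=\min\{\max\{v,1\},v_0\}^{3/4},\qquad E=\frac z{100},\qquad \rho=10E,\qquad \sigma=\min\{v,\;z^{3/5}v^{2/5}\}.$$
For $v\ge1/10$ we have $\rho\le\sigma\le v$, $\rho'\le3/40$ and $\sigma^2/v\le100E$. For $v\ge1$ we have
$$\sigma'\le\frac{17}{20},\qquad \frac E\sigma\le\frac1{100},\qquad E^{3/2}\sigma^{-5/2}=\frac1{1000\,v}. \tag{4.1}$$

We use the following names.

- The *inner tube* is $r=\rho(v)$.
- The *outer tube* is $r=\sigma(v)$ with $v\ge1$.
- The *near zone* is $\rho(v)\le r\le\sigma(v)$. For $v\le1$ its outer boundary is the initial cone.
- The *far zone* is $r\ge\sigma(v)$ with $v\ge1$.

On the initial cone, (3.6) gives $\sqrt\Gamma\le300^{-1/2}+\sqrt2/50$ for $R\le r\le1$. Hence
$$\Gamma\le\tfrac34E\qquad\text{on the initial cone, for } 1/10\le v\le1 . \tag{4.2}$$

We work below an arbitrary cone $u=\mathrm{const}<u_+$ and argue by continuity in $v$. Our bootstrap assumptions are
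$$\lambda\ge0.9\ \text{ and }\ v|y|\le0.04\ \text{ in the far zone},\qquad \Gamma\le E\ \text{ on the outer tube}. \tag{4.3}$$
They hold strictly at $v=1$. We will improve each of them.

Since $\lambda>\sigma'$, the outer tube is timelike, and $|\nu|\,du\le\lambda\,dv\le dv$ along it. An outgoing cone, followed inward from the far zone, stays in that zone until it meets the tube.

### 4.2 The Far Zone

Integrate (3.6) outward from the tube. Using (3.9), (4.3) and the monotonicity of $E$, we get
$$\sqrt\chi\le\sqrt{2E/r}+0.09\,r/v. \tag{4.4}$$
In particular $\chi<1/4$, and $\chi\le4E/r+0.0162\,(r/v)^2$.

Now integrate along the ingoing ray from the initial cone. By (3.7) and (4.1),
$$-\log\lambda\le1.3\,(0.04+0.0081)<0.063 .$$
Using $(\alpha+\beta)^3\le4(\alpha^3+\beta^3)$ in (4.4), we also obtain
$$v\lambda^2|y|\le\frac1{50}+\frac32\cdot4\left(\frac25\cdot\frac{2^{3/2}}{1000}+\frac{0.09^3}{2}\right)<0.029 .$$
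Therefore
$$\lambda\ge0.93,\qquad v\lambda|y|\le0.0312,\qquad v|y|\le0.034 . \tag{4.5}$$
This improves the first two assumptions.

On the outer tube, $|Nh|\le\frac12(2E/\sigma)^{3/2}/\sigma\le0.0015/v$. Since $dh=\lambda y\,dv+\nu Nh\,du$, it follows that
$$|dh|\le0.033\,\frac{dv}v\qquad\text{on the outer tube}. \tag{4.6}$$

### 4.3 The Near Zone

Apply Lemma 1 from the outer boundary of the near zone, using (4.2), (4.3) and (4.5). Throughout the near zone,
$$\Gamma\le\tfrac54E,\qquad \lambda\ge\tfrac23,\qquad |y|\le\frac{0.068}v+4.8\,E^{3/2}r^{-5/2}. \tag{4.7}$$
So the inner tube is timelike, and on it $|Q|\le\sqrt{2\rho\Gamma}\le5E$.

Fix a point $(v,r)$ of the near zone and integrate $LQ=ry$ along its cone from the inner tube. At radius $s$ on this segment, $E(v(s))\le\min\{E,s/10\}$, where $E=E(v)$. With (3.9) we find
$$|Q|\le5E+0.068\cdot\frac32\,\frac{\sigma^2}v+4.8\int_0^\infty\Big(\frac{\min\{E,s/10\}}{s}\Big)^{3/2}ds .$$
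The integral equals $3E/\sqrt{10}$, so
$$|Q|\le(5+10.2+4.6)E\le20E . \tag{4.8}$$

By (3.4), (4.6) and (4.8), along the outer tube
$$\frac{d\Gamma}{dv}\le0.66\,\frac Ev. \tag{4.9}$$
For $1<v<v_0$ the right side equals $0.88\,E'$. Together with (4.2) this gives $\Gamma\le0.9E$ on the outer tube for $v\le v_0$.

### 4.4 Late Times

For $v\ge v_0$ the function $E$ is constant. In this subsection only, we rescale lengths so that this constant is $1$. The late phase then starts at $\tilde v_0=100\,v_0^{1/4}$, and $\sigma=100^{3/5}v^{2/5}$.

Starting at $\tilde v_0$, divide the outer tube into consecutive segments $I=[v,v+\tau]$ with $\tau=v^{7/15}$. On each segment $\sigma\lesssim\tau\le v$. Let
$$J=\tfrac12\int_I(\zeta-\theta)^2|\nu|\,du$$
be the dissipation in (3.4). By the Cauchy–Schwarz inequality,
$$\int_I|\zeta-\theta||\nu|\,du\le\sqrt{2J\tau}. \tag{4.10}$$

*The flux of $\omega$.* Follow the cones through the endpoints of $I$ inward to the inner tube. On each of them $\omega=Q\,dr$, so each contributes $O(\sigma)$ by (4.8). Since $\lambda\ge2/3$, they cut out a segment of the inner tube of $v$-length $O(\tau+\sigma)=O(\tau)$. There $r\le10$, $m\le5/4$ and $\mu\le1/4$. Lemma 2 and $d\omega=0$ give
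$$\Big|\int_I\omega\Big|\lesssim\sigma+\sqrt\tau .$$

*The size of $Q$.* The positive measure $\lambda\,dv+|\nu|\,du$ has mass at least $0.9\tau$ on $I$. So (3.10) and (4.10) give
$$\min_I|Q|\lesssim\sigma/\tau+\tau^{-1/2}+\sqrt{J\tau}.$$
By (3.5), (4.6) and (4.10), the oscillation of $Q$ on $I$ is $O(\sigma\tau/v+\sqrt{J\tau})$. Inserting the powers of $v$, we obtain
$$\max_I|Q|\lesssim v^{-1/15}+\sqrt{J\tau}.$$

*The growth of $\Gamma$.* By (3.4), the increase of $\Gamma$ along $I$ is at most
$$c\,\frac\tau v\left(v^{-1/15}+\sqrt{J\tau}\right)-J\;\le\;c\,\tau v^{-16/15}+\frac{c^2\tau^3}{4v^2}\;\lesssim\;\tau\,v^{-16/15}.$$
The sum over all segments is $O(\tilde v_0^{-1/15})$. An incomplete last segment contributes $O(\tilde v_0^{-8/15})$, by (4.9).

The implied constants do not depend on $v_0$. We fix $v_0$ so large that the total is below $0.05$. Then $\Gamma\le0.95E$ on the outer tube, which improves the last assumption in (4.3). All the estimates above therefore hold throughout both zones.

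### 4.5 The Bondi Mass

In Bondi time,
$$|\nu|=\tfrac12(1-\mu)\exp\Big(-\int_r^\infty\theta^2\,\frac{ds}s\Big).$$
In the far zone $\mu\le1/4$, so (3.1) bounds $\int\theta^2ds$ by a multiple of $M(0)$. Hence $|\nu|$ has a positive lower bound on the outer tube. Since $|\nu|\,du\le dv$ there, completeness implies that $v$ and $\sigma$ tend to infinity along the tube.

Integrate (3.6) from the tube to infinity and use (3.8). On the cone through the tube point $v$,
$$\sqrt{M(u)}\le\sqrt{E(v_0)}+O\big(\sigma(v)^{-1/2}\big).$$
Letting $v\to\infty$ gives $M_f\le E(v_0)=3v_0^{3/4}\,\ell$. This proves Theorem 1. ∎

## 5 Accretion from a Strong Exterior

We now remove the smallness condition away from the vertex. The exterior may be arbitrarily strong, provided that it would disperse without the seed. We allow it to be singular at the vertex, as the data on a Cauchy horizon are.

Put $w=r+u/2$. A *dispersing continuation* is a smooth solution $S_*$ on $0<u\le U$ with a regular center, normalized by $g_*=1$ at the center. We require that $y_*$ extend continuously to $u=0$, $r>0$, and that for some $r_0,K>0$:

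- **(a)** $w|y_*|\le1/10$ and $w^2|\partial_ry_*|\le1/10$ for $w\le r_0$;
- **(b)** $|y_*|+|\partial_ry_*|\le Kw^{-2}$ for $w\ge r_0$;
- **(c)** $\sup_r\,r|y_*(U,r)|<1/50$.

If the vertex is regular, (a) holds automatically for small $r_0$. Condition (c) is our definition of dispersion. It holds at late times for solutions that obey the decay estimates of Luk and Oh [16].

**Theorem 2.** *Let $S_*$ be a dispersing continuation, and let $S_j$ be regular solutions with complete null infinity. Suppose that on the initial cone of $S_j$*
$$r|y|\le\tfrac1{50}\ \text{ for } R_j\le r\le r_0,\qquad |y|\le Kr^{-2}\ \text{ for } r\ge r_0 .$$
*Suppose also that $\ell_j=\max\{R_j,\Gamma(R_j)\}\to0$, and that these initial values of $y$ converge to $y_*(0,\cdot)$ locally uniformly in $r>0$. Then $M_f(S_j)\le C_*\ell_j$ for large $j$, with $C_*$ independent of $j$.*

We show that $S_j$ approaches $S_*$ outside a tube of radius $a=\sqrt{\ell_j}$. We then apply Theorem 1 on the cone $u=U$. We drop the index $j$, and $o(1)$ refers to $j\to\infty$.

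### 5.1 Gauge and Equations

Normalize $u$ by $u=0$ on the initial cone and $\bar g=1$ on the tube $r=a$. For $r\ge a$, (3.1) gives $\bar g\ge1$. So $w$ is nonincreasing along ingoing rays, and $w\le v$.

Sections 4.1–4.4 control the solution up to advanced time $v$ using only the data with $r\le v$. Their conclusions therefore hold in the *inner region* $v\le r_0$, with $E\lesssim\ell$. There $\sigma\lesssim\ell^{3/5}\ll a$, so for $r\ge a$,
$$0.9\,v\le w\le v,\qquad w|y|\le0.04,\qquad \theta^2\le4E/r+0.02\,r/w . \tag{5.1}$$
Integrating $LQ=ry$ and (3.6) from $\sigma$ to $a$ also gives
$$|Q|+\Gamma\lesssim a^2\qquad\text{at } r=a . \tag{5.2}$$
This holds for $u\ge\eta>0$ in the inner region, with a constant depending on $\eta$.

Put $b=g-\bar g$ and $D=\partial_u-\frac12\bar g\,\partial_r$. In Bondi coordinates, (3.1) and (3.3) become
$$\partial_rQ=ry,\qquad r\,\partial_r\log g=\theta^2,\qquad \partial_r(rb)=g\theta^2, \tag{5.3}$$
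$$Dy=f:=\frac{by}r+\frac{g\theta^3-3b\theta}{2r^2}.$$
Hence
$$D(y-y_*)=F:=f-f_*+\tfrac12(\bar g-\bar g_*)\,\partial_ry_* . \tag{5.4}$$
We measure the difference on each cone by
$$\varepsilon(u)=\sup_{r\ge a}W|y-y_*|,\qquad W=w\max\{1,w/r_0\}^{1/2}.$$

### 5.2 Estimates on a Cone

Define $\hat y=y$ for $r\ge a$ and $\hat y=y_*$ for $r<a$. Let hatted quantities be obtained from $\hat y$ by solving (5.3) with a regular center and $\hat g=1$ there. Let $\hat F$ be the corresponding value of $F$.

*The effect of the seed.* Suppose that $u\ge\eta$, that $\varepsilon(u)\le1$, and that (5.2) holds. Integrating (5.3) outward from $r=a$ gives
$$\theta-\hat\theta=O(a^2/r),\qquad g/\hat g-1=O(a),\qquad b-\hat b=O(a\hat b+a^2/r).$$
Here $|\hat\theta|\lesssim\min\{r,r^{-1/2}\}$ and $\hat b\lesssim\min\{r^2,r^{-1/2}\}$. Therefore $W|F-\hat F|\lesssim a+a^2/r^2$. Since $|dr/du|\ge1/2$ along ingoing rays,
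$$\int W|F-\hat F|\,du\lesssim a \tag{5.5}$$
over any bounded time interval on which these hypotheses hold. The constants depend on $\eta$.

*The difference near the vertex.* In the inner region put
$$B=\tfrac1{10},\qquad x=r/w,\qquad \Lambda=\log(2w/u),\qquad G=e^{B^2\Lambda}.$$
By (a), (5.1) and (5.3), both the hatted and the starred quantities satisfy
$$|\theta|\le Bx,\qquad g\le G,\qquad b\le B^2x^2G .$$
Writing $\delta$ for their difference, we get in the same way
$$|\delta\theta|\le\varepsilon x,\qquad |\delta g|,\ |\delta\bar g|\le2B\varepsilon\Lambda G,\qquad |\delta b|\le2B\varepsilon(1+B^2\Lambda)x^2G .$$
In units of $B^2\varepsilon G/w^2$, the three terms of $f$ contribute at most $3+2B^2\Lambda$, $\frac32+B^2\Lambda$ and $\frac92+3B^2\Lambda$. The last term of (5.4) contributes at most $\Lambda$. Thus
$$|\hat F|\le B^2\varepsilon\,G\,(9+1.06\Lambda)\,w^{-2}\le0.09\,\varepsilon\,(2w/u)^{1/4}w^{-2}. \tag{5.6}$$

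*The difference elsewhere.* Let $u_1\le r_0/2$ and suppose $\varepsilon\le1$. The *outer region* is $v>r_0$. For $u\le u_1$ it has $r\gtrsim1$, and (5.3) gives
$$|\hat\theta|\lesssim r^{-1/2},\qquad |\delta\theta|\lesssim\varepsilon r^{-1/2},\qquad \hat g\lesssim u^{-1/100},\qquad |\delta\log g|\lesssim\varepsilon(1+|\log u|).$$
For $u\ge u_1$ these bounds hold on the whole cone, with $r^{-1/2}$ replaced by $\min\{r,r^{-1/2}\}$. Substituting them in $\hat F$, we find
$$W|\hat F|\lesssim\varepsilon u^{-1/4}\quad(v>r_0,\ u\le u_1),\qquad\quad W|\hat F|\lesssim\varepsilon\quad(u_1\le u\le U). \tag{5.7}$$
Only the second constant depends on $u_1$.

### 5.3 Short Times

Assume as a bootstrap hypothesis that $W|y-y_*|\le1$ in the outer region for $u\le u_1$. In the inner region this bound holds by (a) and (5.1).

By (5.1) and (5.3), $g\lesssim(2w/u)^{1/4}$ in the inner region. In the outer region $g\lesssim u^{-1/4}$ and $|\theta|\lesssim r^{-1/2}$. Estimating each term of $F$ separately, and using $0\le b\le g$, we get
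$$|F|\lesssim(2w/u)^{1/4}w^{-2}\quad(v\le r_0,\ r\ge w/2),\qquad\quad W|F|\lesssim u^{-1/4}\quad(v>r_0). \tag{5.8}$$

On the initial cone, $W|y-y_*|\to0$ uniformly for $r$ bounded away from zero. So in the outer region $W|y-y_*|\le o(1)+cu_1^{3/4}$. This improves the bootstrap hypothesis if $u_1$ is small.

The element of Bondi time is $g(u,\infty)\,du\lesssim u^{-1/4}du$, which is integrable. By completeness, the solution therefore exists up to $u_1$. The same remark applies in section 5.4.

Let $\varepsilon_j(\eta)\le1$ be the supremum of $W|y-y_*|$ over $u\le u_1$, $r\ge a$, $w\ge\eta$. Take $0<2\eta\le\eta'\le r_0$ and a point with $w\ge\eta'$. Integrate (5.4) along the ingoing ray that ends at this point. At earlier points of the ray, $w$ and $W$ are at least their final values.

- The initial value contributes $o(1)$.
- The part $u\le2\eta$ contributes $O\big((\eta/\eta')^{3/4}\big)$, by (5.8).
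- On the part $u\ge2\eta$ we have $\varepsilon(u)\le\varepsilon_j(\eta)$, and $F-\hat F$ contributes $o(1)$ by (5.5).

It remains to bound $\hat F$ on this last part. For an inner ray, (5.6) bounds its contribution by
$$0.09\,\varepsilon_j(\eta)\,w^{-3/4}\int_0^{2w}(2/u)^{1/4}du=0.24\,\varepsilon_j(\eta).$$
For an outer ray, (5.7) gives $cu_1^{3/4}\varepsilon_j(\eta)$. We fix $u_1$ so that $cu_1^{3/4}\le1/4$. Altogether,
$$\varepsilon_j(\eta')\le\tfrac14\varepsilon_j(\eta)+c\,(\eta/\eta')^{3/4}+o(1).$$

Let $\bar\varepsilon=\sup_{\eta>0}\limsup_j\varepsilon_j(\eta)$. Taking $j\to\infty$, then $\eta\to0$, then $\eta'\to0$, we obtain $\bar\varepsilon\le\bar\varepsilon/4$. Hence $\bar\varepsilon=0$. In particular $\varepsilon(u)\to0$ uniformly for $u_1/2\le u\le u_1$.

### 5.4 Times up to $U$

Let $E_0\lesssim\ell$ be the larger of $a^2$ and the constant $E(v_0)$ of section 4. For $u\ge u_1$, let $E(u)$ now denote the maximum of $E_0$ and the values of $\Gamma$ on the tube $r=a$ during $[u_1/2,u]$. By (5.2), $E(u_1)\lesssim\ell$. Assume as bootstrap hypotheses that $\varepsilon\le1$ and $E\le a^{5/3}$.

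Every point with $u\ge u_1$ and $10E\le r\le a$ lies on a ray that crossed the tube after time $u_1/2$. Indeed, on the cone $u_1$ the value of $v$ at such radii is within $3a/2$ of its value on the tube, by (4.5) and (4.7). On the tube, $v$ increases by at least $u_1/4$ between $u_1/2$ and $u_1$. Finally, $v$ increases with $u$ at fixed $r$.

Lemma 1 therefore gives
$$\Gamma\le\tfrac54E,\qquad |y|\lesssim1+E^{3/2}r^{-5/2}\qquad(10E\le r\le a). \tag{5.9}$$
Integrating $\partial_rQ=ry$ from $r=10E$, we get $|Q|\lesssim E+a^2\lesssim E$ on the tube. There we also have
$$|\partial_uh|\le|y|+|Nh|\lesssim1+E^{3/2}a^{-5/2}\lesssim1 .$$
So (3.4) gives $d\Gamma/du\lesssim E$, and Gronwall's inequality gives $E\lesssim\ell$.

Thus (5.2) continues to hold. By (5.4), (5.5), (5.7) and Gronwall's inequality,
$$\varepsilon(u)\lesssim\varepsilon(u_1)+a=o(1).$$
Both hypotheses are improved for large $j$, so these estimates hold up to $u=U$.

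On the cone $u=U$, condition (c) now gives $r|y|\le1/50$ for $r\ge a$. By (5.9), the same bound holds for $R\le r\le a$ if $R$ is a sufficiently large fixed multiple of $E$. Also $\Gamma(R)\le5E/4$. Theorem 1 then gives $M_f\lesssim\ell$, which proves Theorem 2. ∎

## 6 Critical Phenomena

### 6.1 Absence of a Mass Gap

Consider a smooth family of regular initial data, with $|y|\le Kr^{-2}$ at large $r$ uniformly in $p$. Suppose that for $p=p^*$ the functions $\Gamma$ and $y$ converge as $u\to u_+$, locally uniformly in $r>0$, to functions $\Gamma_c$ and $y_c$. We call these the *Cauchy horizon data*.

**Corollary 3.** *Suppose that $\Gamma_c(r)\to0$ as $r\to0$, and that one of the following holds:*

1. *$\sup_r r|y_c|<1/50$;*
2. *$\limsup_{r\to0}r|y_c|<1/50$, and $y_c=y_*(0,\cdot)$ for a dispersing continuation.*

*Then $M_f(p)\to0$ as $p\to p^*$ through values for which null infinity is complete. These include all values for which a trapped sphere forms.*

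*Proof.* Let $p_j\to p^*$. For each integer $k$, choose a cone of the critical solution on which $\Gamma$ and $y$ are as close as we please to $\Gamma_c$ and $y_c$ on $[1/k,k]$. The solution is regular up to that cone. By continuous dependence on the data, the solution with parameter $p_j$ has such a cone for all large $j$. At large $r$, (3.8) controls $y$ uniformly in $j$.

Let $k=k(j)\to\infty$ slowly, and put $R_j=1/k(j)$. Then $\max\{R_j,\Gamma(R_j)\}\to0$. In case 1 we apply Theorem 1. In case 2 we apply Theorem 2, after decreasing $r_0$ and increasing $K$ if necessary. ∎

The corollary assumes neither self-similarity nor any information about unstable modes.

### 6.2 The Mass-Scaling Law

In the standard picture [4], a supercritical solution leaves the critical one at a length scale proportional to $(p-p^*)^\gamma$ and forms an apparent horizon of that size. Our theorems transfer this scaling to the final mass.

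**Corollary 4.** *Suppose that, as $p\downarrow p^*$, there are cones satisfying the hypotheses of Theorem 1 or Theorem 2 with $\ell=O\big((p-p^*)^\gamma\big)$. Suppose also that a trapped or marginally trapped sphere of radius at least $c\,(p-p^*)^\gamma$ forms, with $c>0$ fixed. Then there is a constant $C'$ such that, for $p$ close to $p^*$,*
$$\tfrac c2\,(p-p^*)^\gamma\le M_f(p)\le C'(p-p^*)^\gamma .$$

*Proof.* Completeness and the lower bound follow from [15], as stated in (2.1). The upper bound is Theorem 1 or Theorem 2. ∎

### 6.3 Choptuik's Solution

Martín-García and Gundlach [17] computed Choptuik's solution up to its Cauchy horizon. There $\theta$ is periodic in $\log r$, with period $\Delta\approx3.445$ and a mean square of order $10^{-6}$. They also found a self-similar continuation with a regular center.

If the fundamental harmonic dominates, $r|y_c|$ is a few times $10^{-3}$ and $r^2|\partial_ry_c|$ is below $10^{-2}$. These values lie well below our thresholds $1/50$ and $1/10$. In addition, Pürrer [1] evolved the exterior field as new initial data and found that it disperses, which is evidence for condition (c).

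These are estimates drawn from published computations. They are not a rigorous verification of the hypotheses of Corollary 3.

## 7 Discussion

Theorems 1 and 2 are unconditional statements about the classes of data they describe. A weak exterior, or a strong one that would disperse by itself, adds at most a bounded multiple of the seed size to the black hole.

Under the hypotheses of Corollary 3, this decides the alternative posed in [1]: the exterior mass is radiated to null infinity. The plateau seen in [1, 2] is consistent with this. The Bondi mass of the critical solution can have a positive limit at the Cauchy horizon, while the final masses of nearby solutions tend to zero. The exterior radiation first passes through the center and escapes afterwards, so the limits of late time and of perfect tuning do not commute.

The results have three limitations.

- The application to Choptuik's solution is conditional on the properties listed in section 6. Corollary 4 also assumes the scaling of the seed.
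- The constant in Theorem 1 is very large. The theorem preserves the exponent $\gamma$, but it does not give the prefactor or the periodic fine structure of the final mass.
- A naked singularity with strong data near the vertex of its Cauchy horizon is not covered. Whether such a singularity can produce a mass gap remains open.

## References

[1] M. Pürrer, *Global versus Local Aspects of Critical Collapse*, doctoral thesis, Universität Wien (2007), arXiv:0708.1914.

[2] M. Pürrer, S. Husa, P. C. Aichelburg, News from critical collapse: Bondi mass, tails and quasinormal modes, Phys. Rev. D 71 (2005) 104005.

[3] M. W. Choptuik, Universality and scaling in gravitational collapse of a massless scalar field, Phys. Rev. Lett. 70 (1993) 9.

[4] C. Gundlach, Understanding critical collapse of a scalar field, Phys. Rev. D 55 (1997) 695.

[5] J. A. Crespo, H. P. de Oliveira, J. Winicour, The affine-null formulation of the gravitational equations: spherical case, arXiv:1910.03439.

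[6] T. Mädler, R. Gannouji, S. L. Liebling, E. Gallo, Near-extremal black-hole formation observed from null infinity, arXiv:2610.23486.

[7] J. Luk, S.-J. Oh, S. Yang, Solutions to the Einstein-scalar-field system in spherical symmetry with large bounded variation norms, arXiv:1605.03893.

[8] J. Luk, S.-J. Oh, S. Yang, Dynamical black holes with prescribed masses in spherical symmetry, arXiv:1702.05717.

[9] M. Reiterer, E. Trubowitz, Choptuik's critical spacetime exists, Commun. Math. Phys. 368 (2019) 143.

[10] S. Cicortas, C. Kehle, Discretely self-similar exterior-naked singularities for the Einstein-scalar field system, arXiv:2412.09540.

[11] Ya. B. Zel'dovich, I. D. Novikov, The hypothesis of cores retarded during expansion and the hot cosmological model, Sov. Astron. 10 (1967) 602.

[12] M. de Cesare, R. Oliveri, Backreaction of scalar waves on black holes at low frequencies, arXiv:2305.04970.

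[13] D. Christodoulou, The problem of a self-gravitating scalar field, Commun. Math. Phys. 105 (1986) 337.

[14] D. Christodoulou, The formation of black holes and singularities in spherically symmetric gravitational collapse, Commun. Pure Appl. Math. 44 (1991) 339.

[15] M. Dafermos, Spherically symmetric spacetimes with a trapped surface, Class. Quantum Grav. 22 (2005) 2221.

[16] J. Luk, S.-J. Oh, Quantitative decay rates for dispersive solutions to the Einstein-scalar field system in spherical symmetry, arXiv:1402.2984.

[17] J. M. Martín-García, C. Gundlach, Global structure of Choptuik's critical solution in scalar field collapse, Phys. Rev. D 68 (2003) 024011.
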